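\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumerate}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\setcomp}{\mathsf{c}}
\newcommand{\dFWER}{\textnormal{FWER}_{\textnormal{dir}}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Wrong turns: does the step-down Dunnett test\\ control directional errors?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The step-down Dunnett test is a standard method for comparing several treatments with a control. Its familywise error rate guarantee covers false rejections, but an analyst who rejects a two-sided hypothesis will also report the sign of the effect, and that sign may be wrong. Shaffer showed in 1980 that step-down tests control both kinds of error together when the statistics are independent Gaussians. The corresponding question for comparisons to a control has remained open. We answer it affirmatively, for any number of treatments, any sample sizes and any significance level, with known or estimated variance. Our proof adapts the whitening interpretation of knockoffs due to Li and Fithian. We pass to a vector with independent coordinates, whose signs are independent biased coins given their magnitudes, and we split each coin into a fair coin and a coin that is always right. The fair coordinates behave like additional nulls, and the remaining ones can be handled by a one-dimensional coupling. When the variance is known, the argument covers every monotone weighted step-down procedure, including fixed-sequence and graphical Bonferroni tests. By a separate argument, we also prove directional control for the step-down max-$t$ test whenever the inverse correlation matrix is diagonally dominant.
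\end{abstract}

\section{Introduction}

\subsection{Step-down tests and directional errors}\label{sec:setup}

Step-down tests gain power over single-step tests by lowering the critical value each time a hypothesis is rejected. We study them in the Gaussian model
\[
T_j = X_j/U, \quad j=1,\ldots,d, \qquad \text{where } X \sim \cN_d(\theta,\Sigma).
\]
Here $\Sigma$ is a known correlation matrix, $\theta\in\RR^d$ is unknown, and $U$ is independent of $X$. Either $U\equiv 1$ (known variance) or $\nu U^2\sim\chi^2_\nu$ with $U>0$ and $\nu\geq 1$ (estimated variance). We test each $H_j:\;\theta_j=0$ against the two-sided alternative at familywise level $\alpha\in(0,1)$, and we write $\PP_0$ for probabilities under $\theta=0$.

A {\em step-down procedure} is specified by critical values $c_{j,S}\in(0,\infty]$, for $j\in S\subseteq\{1,\ldots,d\}$, that satisfy $c_{j,S}\leq c_{j,S'}$ whenever $S\subseteq S'$. It starts with $S=\{1,\ldots,d\}$. As long as some $j\in S$ has $|T_j|>c_{j,S}$, it rejects such an $H_j$ and removes $j$ from $S$. The procedure has {\em local level $\alpha$} if
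\begin{equation}\label{eq:local}
\PP_0(A_S)\;\geq\;1-\alpha \;\;\text{ for all } S, \qquad\text{where } A_S=\left\{|T_j|\leq c_{j,S}\text{ for all } j\in S\right\}.
\end{equation}
The main example is the {\em step-down max-$t$ test} \citep{westfall1993,romano2005}, in which $c_{j,S}=c_S$ is the $1-\alpha$ quantile of $\max_{i\in S}|T_i|$ under $\PP_0$. We set $c_\emptyset=0$, and we take a maximum over the empty set to be $0$.

\begin{example}[Comparisons to a control]\label{ex:mcc}
Groups $j=0,1,\ldots,d$ have independent sample means $\bar y_j\sim\cN(\mu_j,\sigma^2/n_j)$, and group $0$ is the control. With $\hat\sigma^2$ the pooled variance estimate, the $t$-statistics for $H_j:\;\mu_j=\mu_0$ are
\[
T_j=\frac{\bar y_j-\bar y_0}{\hat\sigma\sqrt{1/n_j+1/n_0}}.
\]
They follow our model with $U=\hat\sigma/\sigma$ and $\Sigma_{ij}=b_ib_j$ for $i\neq j$, where $b_j=\sqrt{n_j/(n_j+n_0)}$.
\end{example}

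In Example~\ref{ex:mcc}, the step-down max-$t$ test is called the {\em step-down Dunnett test} \citep{naik1975,marcus1976,dunnett1991}. It rejects every hypothesis that the single-step test of \citet{dunnett1955} rejects, and often more.

Condition \eqref{eq:local} ensures that the probability of rejecting a true null is at most $\alpha$. In practice, however, an analyst who rejects $H_j$ also concludes that the treatment is better or worse than the control, according to $\sgn(T_j)$. The probability that any such conclusion is false is the {\em directional familywise error rate}
\[
\dFWER(\theta)\;=\;\PP_\theta\left(\theta_jT_j\leq 0\text{ for some rejected } H_j\right).
\]
It counts both rejections of true nulls and rejections with the wrong sign, and we will call either one an {\em error}.

The single-step Dunnett test has $\dFWER\leq\alpha$ because it is derived from simultaneous confidence intervals. For step-down tests the matter is more delicate. \citet{shaffer1980} proved directional control for independent statistics under a distributional condition that Gaussians satisfy, and she showed that it can fail for independent Cauchy statistics. In this paper we prove that the step-down Dunnett test has $\dFWER\leq\alpha$.

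\subsection{Directional errors and conditional inference on a whitened vector}\label{sec:whiten}

Our starting point is the analysis of fixed-$X$ knockoffs by \citet{li2021}. They add Gaussian noise to a correlated estimator to make its coordinates independent, and then condition on everything but the signs of the resulting vector. Those signs are independent coins, each biased toward the sign of the true parameter. We use the same structure to analyze a procedure that involves no added noise.

Say that $\Sigma$ has {\em one-factor form} if $\Sigma_{ij}=b_ib_j$ for all $i\neq j$, with every $|b_j|<1$. Changing the sign of a coordinate affects neither \eqref{eq:local} nor whether an error occurs, so we will assume $b_j\geq0$. With $s_j^2=1-b_j^2$, we can write
\begin{equation}\label{eq:factor}
X_j\;=\;Y_j-b_jW, \qquad Y_j\sim\cN(\theta_j,s_j^2), \quad W\sim\cN(0,1),
\end{equation}
where $Y_1,\ldots,Y_d,W$ and $U$ are independent. Imagine an oracle who knows $\theta$ and $W$, and who proceeds as follows.

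\begin{description}
\item[Stage 1 (whitening).] Add $bW$ to $X$ to obtain $Y$. Given $|Y|$, $W$ and $U$, the signs of $Y$ are independent, and for $\theta_j\neq0$,
\[
\logit\,\PP\left(\theta_jY_j>0\;\big|\;|Y|,W,U\right)\;=\;\eta_j\;=\;\frac{2|\theta_jY_j|}{s_j^2}.
\]
\item[Stage 2 (splitting the coins).] Form a random set $F$ of {\em fair} coordinates. If $\theta_jY_j\leq0$, put $j$ in $F$. Otherwise put $j$ in $F$ with probability $e^{-\eta_j}$, using independent randomization for each $j$.
\item[Stage 3 (conditioning).] Reveal $F$ and the values $Y_j$ for $j\notin F$. We write $\PP_*$ for conditional probability given this information.
\end{description}

The set $F$ contains every null, and every $Y_j$ with $j\notin F$ has the correct sign. The probability $e^{-\eta_j}$ cancels the bias of the $j$th coin, so each $Y_j$ with $j\in F$ is symmetric under $\PP_*$. We will show that the error probability is at most $\alpha$ even conditionally, whatever the oracle reveals.

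Stage 1 differs from the construction of \citet{li2021} in one respect. Their analyst must generate the noise independently of the data, and they show that this destroys most of the signal in Example~\ref{ex:mcc} when $d$ is large. Our oracle appears only in a proof, so it can use noise that is correlated with $X$.

\subsection{Why is the correlated case hard?}

If $b=0$, the construction quickly gives Shaffer's theorem for Gaussian statistics. In that case $X=Y$, so only coordinates in $F$ can produce errors. None of them is rejected on the event $A_F$, and we will see that $\PP_*(A_F)\geq1-\alpha$.

If $b\neq0$, a large value of $W$ can give $X_j$ the wrong sign even though $Y_j$ has the right one. We cannot afford to bound this event separately, because the max-$t$ test has already spent all of $\alpha$ on $A_F$. Nor can we condition on $W$ and apply the result for independent statistics, since the nulls are not centered given $W$.

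The compensation comes from the step-down rule itself. Before $W$ can push $X_j$ far enough to be rejected in the wrong direction, it must push $X_j$ through zero. There $H_j$ is retained, which raises the critical value for every coordinate in $F$. We will show that this protection is always large enough to keep the error rate at or below $\alpha$.

\subsection{Related work}

The result of \citet{shaffer1980} was extended to step-up tests by \citet{liu1997}, and to a large class of closed tests by \citet{finner1999}; see also \citet{sarkar2004}. These results rest on total positivity. They concern independent statistics, or $t$-statistics that are independent given a shared variance estimate, along with some special procedures such as the modified Scheff\'e method. In our notation, the first two settings correspond to $\Sigma=I_d$. \citet{westfall2013} discuss the lack of a general theory for correlated statistics and investigate the directional error rates of closed tests numerically. We know of no earlier proof for the step-down Dunnett test with general $d$, even for equal sample sizes and known variance.

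A second line of work designs procedures for directional control. \citet{bauer1986} test the $2d$ one-sided hypotheses directly, which allows dependence at the cost of larger critical values. \citet{guo2015} give stepwise procedures under independence and certain forms of dependence, and \citet{grandhi2019} study fixed-sequence tests. \citet{heller2024} obtain simultaneous directional inferences by conditioning on the observed signs. Our results apply to the existing procedures with their usual critical values.

Recent work shows that guarantees for two-sided Gaussian tests can fail despite favorable simulation evidence. \citet{dobriban2026} disproved the conjecture that the Benjamini--Hochberg procedure always controls the false discovery rate for such tests. \citet{lei2026} showed that the inflation factor is unbounded as the level tends to zero, even in one-factor models.

Besides the whitening idea, we borrow several tools. \citet{barber2019} reduce biased signs to fair ones in their proof of directional false discovery rate control for knockoffs. The comparison in Proposition~\ref{prop:fair} is a case of the peakedness inequalities of \citet{anderson1955} and \citet{kanter1977}, and Lemma~\ref{lem:sidak} is a case of a theorem of \citet{sidak1968}; we include short proofs of both. The strategy of ruling out an interior least favorable configuration, which we use in Section~\ref{sec:dominant}, goes back to \citet{shaffer1980}, who varied one coordinate at a time.

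\subsection{Outline of results}

Section~\ref{sec:factor} treats one-factor correlation matrices. Section~\ref{sec:fair} shows that the fair coordinates behave like nulls, and Section~\ref{sec:crossing} gives the inequality that accounts for the other coordinates. Theorem~\ref{thm:main} in Section~\ref{sec:main} is our main result on the step-down Dunnett test. Theorem~\ref{thm:weighted} in Section~\ref{sec:weighted} extends it to all step-down procedures of local level $\alpha$ when the variance is known.

Theorem~\ref{thm:dominant} in Section~\ref{sec:dominant} covers the max-$t$ test when $\Sigma^{-1}$ is diagonally dominant. Section~\ref{sec:discussion} discusses the results and their limits, and Section~\ref{sec:proofs} contains the remaining proofs. We make repeated use of the theorem of \citet{prekopa1973} that integrating a log-concave function over some of its arguments gives a log-concave function of the others. We write $\phi$ and $\Phi$ for the standard Gaussian density and distribution function.

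\section{Bounding the directional error rate under a common factor}\label{sec:factor}

\subsection{The fair coordinates behave like nulls}\label{sec:fair}

We begin with the usual deterministic argument behind step-down testing \citep[see e.g.][]{goeman2010}. We will need to apply it to sets that contain non-nulls.

\begin{proposition}\label{prop:shield}
On the event $A_S$, no $H_j$ with $j\in S$ is rejected, and every rejected $H_j$ has $|T_j|>c_{j,S\cup\{j\}}$.
\end{proposition}

\begin{proof}
If $j$ were the first member of $S$ to be removed, the current set $S'$ at that step would contain $S$. Then $|T_j|>c_{j,S'}\geq c_{j,S}$, contradicting $A_S$. Hence the current set contains $S$ at every step, and the second claim follows from monotonicity of the critical values.
\end{proof}

Next we identify the distribution of the variables that the oracle leaves hidden. Whenever $F$ appears inside $\PP_0$, it is treated as a fixed set.

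\begin{proposition}\label{prop:fair}
Under $\PP_*$, the variables $W$, $U$ and $Y_j$ for $j\in F$ are independent. The distributions of $W$ and $U$ are unchanged, and $Y_j$ has the even log-concave density
\begin{equation}\label{eq:fj}
f_j(x)\;\propto\;\phi\left(\frac{|x|+|\theta_j|}{s_j}\right).
\end{equation}
For any closed convex set $C\subseteq\RR^F\times\RR$ with $C=-C$,
\begin{equation}\label{eq:peaked}
\PP_*\left((Y_F,W)\in C\right)\;\geq\;\PP_0\left((Y_F,W)\in C\right).
\end{equation}
\end{proposition}

\begin{proof}
The pairs $(Y_j,1\{j\in F\})$ are independent of each other and of $(W,U)$, which gives the independence claims. If $\theta_jx\leq0$ then $|x-\theta_j|=|x|+|\theta_j|$, while if $\theta_jx>0$ then
\[
\phi\left(\frac{x-\theta_j}{s_j}\right)e^{-2|\theta_jx|/s_j^2}\;=\;\phi\left(\frac{|x|+|\theta_j|}{s_j}\right).
\]
This proves \eqref{eq:fj}. The ratio $f_j(x)/\phi(x/s_j)$ is nonincreasing in $|x|$, so $|Y_j|$ is stochastically smaller under $f_j$ than under $\cN(0,s_j^2)$.

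To obtain \eqref{eq:peaked}, start from $\PP_0$ and change the density of $Y_j$ to $f_j$, for one $j\in F$ at a time. At each step the other variables have an even log-concave joint density. By Pr\'ekopa's theorem, the probability of $C$ given $Y_j=x$ is even and log-concave in $x$, hence nonincreasing in $|x|$. The change therefore cannot decrease the probability of $C$.
\end{proof}

Applying \eqref{eq:peaked} conditionally on $U$ gives $\PP_*(A_F)\geq1-\alpha$. Both $A_F$ and $\PP_*$ are invariant under $(Y_F,W)\mapsto(-Y_F,-W)$, so
\begin{equation}\label{eq:half}
\PP_*\left(A_F,\;W>0\right)\;\geq\;\frac{1-\alpha}{2}.
\end{equation}

We also need to know how the fair coordinates respond to the factor. For $j\in F$, $t>0$ and $w\in\RR$, define
\[
r_j(t,w)\;=\;\PP_*\left(|X_j|\leq t\mid W=w\right)\;=\;\int_{b_jw-t}^{b_jw+t}f_j(x)\,dx.
\]

\begin{lemma}\label{lem:tp2}
The function $r_j$ is positive and jointly log-concave. For $0<t\leq t'\leq\infty$, the ratio $r_j(t,w)/r_j(t',w)$ is nonincreasing in $w\geq0$.
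\end{lemma}

\subsection{What happens when the factor overturns a sign?}\label{sec:crossing}

Suppose that $W>0$, so that the factor pushes every $X_j$ downward. Among the coordinates outside $F$, only those with $\theta_j>0$ can then acquire the wrong sign, and one of them does so first, when $W$ passes some point $y$. For $W\leq y$ we will apply Proposition~\ref{prop:shield} to $F$, and for $W>y$ we will apply it to $F$ enlarged by that coordinate.

The next result compares the probability of success with its values in the two extreme cases, $y=\infty$ and $y=0$. In those cases we will be able to use \eqref{eq:local}.

\begin{proposition}\label{prop:crossing}
Let $W$ and $U>0$ be random variables, and let $E_0,E_1\subseteq\{W>0\}$ be events of positive probability, with $\PP(E_i,\,W\in dw)=g_i(w)\,dw$. Assume that on $(0,\infty)$,
\begin{enumerate}[(a)]
\item $g_1$ is positive and log-concave,
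\item $g_0/g_1$ is nonincreasing, and
\item the distribution of $U$ given $E_1$ and $W=w$ is stochastically nondecreasing in $w$.
\end{enumerate}
Then for any $y\geq0$ and $\beta>0$, with $\lambda=\PP(W>y\mid E_1)$,
\begin{equation}\label{eq:crossing}
\PP(E_0,\;W\leq y)\,+\,\PP(E_1,\;y<W\leq y+\beta U)\;\geq\;(1-\lambda)\,\PP(E_0)\,+\,\lambda\,\PP(E_1,\;W\leq\beta U).
\end{equation}
\end{proposition}

\begin{proof}
We compare the two sides term by term. By (b), $W$ is stochastically smaller given $E_0$ than given $E_1$. Hence $\PP(W\leq y\mid E_0)\geq1-\lambda$, which handles the first terms.

For the second terms, let $\bar G(w)=\PP(W>w\mid E_1)$. By (a), $\bar G$ is continuous, strictly decreasing and log-concave on $[0,\infty)$, with $\bar G(0)=1$. Log-concavity gives $\bar G(w+y)\leq\bar G(w)\bar G(y)$. If we define $\tau(w)$ by $\bar G(\tau(w))=\bar G(w)\bar G(y)$, it follows that
\begin{equation}\label{eq:tau}
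w\;\leq\;\tau(w)\;\leq\;w+y.
\end{equation}
Given $E_1$, the variable $\bar G(\tau(W))$ is uniform on $(0,\lambda)$. Thus the distribution of $\tau(W)$ given $E_1$ is the distribution of $W$ given $E_1$ and $W>y$.

Let $K(w,u)=\PP(U\geq u\mid E_1,\,W=w)$. This function is nonincreasing in $u$, and by (c) it is nondecreasing in $w$. Using both inequalities in \eqref{eq:tau},
\begin{align*}
\PP(W\leq y+\beta U\mid E_1,\,W>y)
&\;=\;\EE\left[K\left(\tau(W),\,\frac{\tau(W)-y}{\beta}\right)\;\Big|\;E_1\right]\\
&\;\geq\;\EE\left[K\left(W,\,W/\beta\right)\mid E_1\right]
\;=\;\PP(W\leq\beta U\mid E_1).
\end{align*}
Multiplying by $\PP(E_1,\,W>y)=\lambda\,\PP(E_1)$ completes the proof.
\end{proof}

\subsection{Directional control for the step-down Dunnett test}\label{sec:main}

One more ingredient is needed for the last term of \eqref{eq:crossing}, in which the factor takes the place of a test statistic.

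\begin{lemma}\label{lem:sidak}
In model \eqref{eq:factor}, for any set $S$, any $k\notin S$ and any $t>0$,
\[
\PP_0\Big(\max_{j\in S}|X_j|\leq t,\;|W|\leq t\Big)\;\geq\;\PP_0\Big(\max_{j\in S\cup\{k\}}|X_j|\leq t\Big).
\]
\end{lemma}

We can now state our main result.

\begin{theorem}\label{thm:main}
Suppose that $\Sigma$ has one-factor form, and that the variance is either known or estimated with $\nu\geq1$ degrees of freedom. Then for every $d$ and every $\alpha\in(0,1)$, the step-down max-$t$ test satisfies
\[
\sup_{\theta\in\RR^d}\;\dFWER(\theta)\;=\;\alpha.
\]
In particular, the step-down Dunnett test controls the directional familywise error rate for all sample sizes $n_0,n_1,\ldots,n_d$.
\end{theorem}

The proof, given in Section~\ref{sec:proofmain}, treats $W>0$ and $W<0$ separately. On $\{W>0\}$ we choose $E_0$ and $E_1$ so that the two events on the left side of \eqref{eq:crossing} are free of errors. Both probabilities on the right side are then at least $(1-\alpha)/2$, so the value of $\lambda$ does not matter. The number of non-nulls plays no role, because only the first sign to be overturned enters the calculation.

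\subsection{Weighted and graphical procedures}\label{sec:weighted}

Clinical trials often give some comparisons priority over others. For example, one may take $c_{j,S}=\Phi^{-1}(1-\alpha w_j(S)/2)$, for nonnegative weights that are nonincreasing in $S$ and satisfy $\sum_{j\in S}w_j(S)\leq1$. This class includes the weighted procedure of \citet{holm1979}, fixed-sequence and fallback tests, and the graphical Bonferroni procedures of \citet{bretz2009}. When the variance is known, all of them are covered by the same argument.

\begin{theorem}\label{thm:weighted}
Suppose that $\Sigma$ has one-factor form and $U\equiv1$. Then every step-down procedure of local level $\alpha$ satisfies $\dFWER(\theta)\leq\alpha$ for all $\theta\in\RR^d$.
\end{theorem}

\section{Step-down tests without a common factor}\label{sec:dominant}

For other correlation matrices we can split $X$ in a different way. We write the noise in the non-null coordinates as its conditional mean given the null coordinates, plus an independent Gaussian residual. The following condition ensures that the conditional mean is never larger in magnitude than the largest null coordinate.

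\begin{theorem}\label{thm:dominant}
Suppose that $\Sigma$ is nonsingular and that $\Omega=\Sigma^{-1}$ is diagonally dominant:
\begin{equation}\label{eq:dominant}
\sum_{i\neq j}|\Omega_{ji}|\;\leq\;\Omega_{jj},\qquad j=1,\ldots,d.
\end{equation}
Then for every $\alpha\in(0,1)$, with known or estimated variance, the step-down max-$t$ test satisfies $\dFWER(\theta)\leq\alpha$ for all $\theta\in\RR^d$.
\end{theorem}

Condition \eqref{eq:dominant} says that when any coordinate is regressed on all the others, the absolute coefficients sum to at most one. For equicorrelation $\rho\in[0,1)$ the sum is $(d-1)\rho/(1+(d-2)\rho)\leq1$. The condition also holds for block diagonal matrices with such blocks, as when several balanced experiments with separate controls are tested as one family.

\begin{example}[Markov correlation]
Suppose that $X_1,\ldots,X_d$ form a nonsingular Gaussian Markov chain. This is the case for autoregressive errors of order one, and for standardized means over nested subgroups. If $X_j$ has correlations $\rho$ and $\rho'$ with its neighbors, its absolute regression coefficients sum to
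\[
\frac{|\rho|(1-\rho'^2)+|\rho'|(1-\rho^2)}{1-\rho^2\rho'^2}\;=\;\frac{|\rho|+|\rho'|}{1+|\rho\rho'|}\;\leq\;1,
\]
where $\rho'=0$ at an endpoint. Hence Theorem~\ref{thm:dominant} applies.
\end{example}

Theorem~\ref{thm:dominant} gives a second proof of Theorem~\ref{thm:main} when $n_1=\cdots=n_d$, but it does not cover general sample sizes. If $n_1>n_2=\cdots=n_d$ in Example~\ref{ex:mcc}, the regression coefficients of $X_1$ have a sum tending to $b_1/b_2>1$ as $d\to\infty$.

\section{Discussion}\label{sec:discussion}

\subsection{What does the guarantee buy?}

Consider four treatments and a control, with equal sample sizes, known variance and $\alpha=0.05$. The successive critical values of the step-down Dunnett test are $2.44$, $2.35$, $2.21$ and $1.96$ \citep{dunnett1964}. The single-step test guarantees the signs by using $2.44$ throughout. Holm's procedure on the eight one-sided hypotheses also guarantees them, using $2.50$, $2.45$, $2.39$ and $2.33$. By Theorem~\ref{thm:main}, the analyst can use the smallest of these three sequences and still report the direction of every rejected effect, with simultaneous confidence $95\%$.

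\subsection{Concluding remarks}

Our results settle the directional error question for the step-down Dunnett test, but not for the max-$t$ test with an arbitrary correlation matrix. The proof of Theorem~\ref{thm:main} uses the fact that a single factor can move in only two directions, and the proof of Theorem~\ref{thm:dominant} needs \eqref{eq:dominant}. We have also not treated step-up tests, multiple range tests for all pairwise comparisons, or general weighted procedures with estimated variance. In the last case, the coordinate selected in the proof of Theorem~\ref{thm:weighted} would depend on $U$, so Proposition~\ref{prop:crossing} does not apply directly.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\begin{proof}
At $\theta=0$ an error occurs exactly when $\max_j|T_j|>c_{\{1,\ldots,d\}}$, which has probability $\alpha$. For the upper bound, it suffices to show for every $\theta$ that
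\begin{equation}\label{eq:goal}
\PP_*\left(\text{no error},\;W>0\right)\;\geq\;\frac{1-\alpha}{2}.
\end{equation}
Indeed, replacing $(\theta,Y,W)$ by $(-\theta,-Y,-W)$ changes neither $F$ nor whether an error occurs, so the same bound then holds with $W<0$. Adding the two bounds and averaging over the revealed information gives the theorem.

{\em Step 1: two events without errors.} Let
\[
J=\{j\notin F:\;\theta_j>0,\;b_j>0\}.
\]
Recall that $\theta_jY_j>0$ for every $j\notin F$. If $W>0$ and $j\notin F\cup J$, then either $b_j=0$ or $\theta_j<0$, and in both cases $\theta_jX_j>0$. Thus only coordinates in $F\cup J$ can produce errors when $W>0$. If $J$ is empty, \eqref{eq:goal} follows from Proposition~\ref{prop:shield} and \eqref{eq:half}.

Otherwise, let $k\in J$ minimize $Y_j/b_j$, and set
\[
y=Y_k/b_k>0,\qquad c=c_F,\qquad c'=c_{F\cup\{k\}}\geq c.
\]
These quantities are constants under $\PP_*$. By the choice of $k$,
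\begin{equation}\label{eq:first}
X_j\;\geq\;b_j(y-W)\quad\text{for all } j\in J,\text{ with equality for } j=k.
\end{equation}
With $M=\max_{j\in F}|T_j|$, define
\[
E_0=\{M\leq c,\;W>0\},\qquad E_1=\{M\leq c',\;W>0\}.
\]

On $E_0\cap\{W\leq y\}$, the event $A_F$ holds, and $T_j\geq0$ for all $j\in J$ by \eqref{eq:first}. No member of $F$ is rejected, and a rejected statistic is nonzero, so there is no error.

On $E_1\cap\{y<W\leq y+c'U\}$, inequality \eqref{eq:first} and $b_j<1$ give $T_j\geq-c'$ for all $j\in J$, and also $T_k<0$. Hence $A_{F\cup\{k\}}$ holds. By Proposition~\ref{prop:shield}, no member of $F$ is rejected, and any rejected $j\in J$ has $|T_j|>c'$ and therefore $T_j>0$. Again there is no error.

These two events are disjoint, so
\begin{equation}\label{eq:twoevents}
\PP_*\left(\text{no error},\;W>0\right)\;\geq\;\PP_*(E_0,\;W\leq y)+\PP_*(E_1,\;y<W\leq y+c'U).
\end{equation}

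{\em Step 2: the assumptions of Proposition~\ref{prop:crossing}.} If $F$ is empty, then $E_0=E_1=\{W>0\}$ and (a)--(c) are immediate. Otherwise $c>0$, and we let
\[
G(t,w)=\prod_{j\in F}r_j(t,w).
\]
By Lemma~\ref{lem:tp2}, $G$ is positive and log-concave, and
\begin{equation}\label{eq:Gtp2}
G(t,w')\,G(t',w)\;\leq\;G(t,w)\,G(t',w')\qquad\text{for } 0<t\leq t',\;\;0\leq w\leq w'.
\end{equation}
If $U\equiv1$, then $g_0(w)=\phi(w)G(c,w)$ and $g_1(w)=\phi(w)G(c',w)$. So (a) holds, (b) follows from \eqref{eq:Gtp2}, and (c) is trivial.

If the variance is estimated, $U$ has density $h(u)\propto u^{\nu-1}e^{-\nu u^2/2}$, which is log-concave because $\nu\geq1$. Then
\[
g_0(w)=\phi(w)\int_0^\infty G(cu,w)\,h(u)\,du,\qquad g_1(w)=\phi(w)\int_0^\infty G(c'u,w)\,h(u)\,du,
\]
and Pr\'ekopa's theorem gives (a). The density of $U$ given $E_1$ and $W=w$ is proportional to $G(c'u,w)h(u)$. By \eqref{eq:Gtp2}, these densities have a monotone likelihood ratio in $u$, which gives (c). Finally, let $a=c'/c\geq1$ and replace $u$ by $au$ in the integral for $g_0$. We obtain
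\[
\frac{g_0(w)}{g_1(w)}\;=\;\EE_*\left[\frac{a\,h(aU)}{h(U)}\;\Big|\;E_1,\,W=w\right],
\qquad\text{where}\quad \frac{a\,h(au)}{h(u)}=a^\nu e^{-\nu(a^2-1)u^2/2}.
\]
The last function is nonincreasing in $u$, so (c) implies (b).

{\em Step 3: the two extreme cases.} By \eqref{eq:half}, $\PP_*(E_0)\geq(1-\alpha)/2$. Next, applying \eqref{eq:peaked} and then Lemma~\ref{lem:sidak}, both conditionally on $U$,
\[
\PP_*\left(M\leq c',\;|W|\leq c'U\right)\;\geq\;\PP_0\left(M\leq c',\;|W|\leq c'U\right)\;\geq\;\PP_0\left(A_{F\cup\{k\}}\right)\;=\;1-\alpha.
\]
By symmetry under $(Y_F,W)\mapsto(-Y_F,-W)$, it follows that $\PP_*(E_1,\,W\leq c'U)\geq(1-\alpha)/2$. Proposition~\ref{prop:crossing} with $\beta=c'$ now shows that the right side of \eqref{eq:twoevents} is at least $(1-\alpha)/2$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}

\begin{proof}
As before, it suffices to prove \eqref{eq:goal}. For $j\notin F$ write $a_j=c_{j,F\cup\{j\}}$, and let
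\[
J=\{j\notin F:\;\theta_j>0,\;b_j>0,\;a_j<\infty\}.
\]
If $A_S$ holds for some $S\supseteq F$, then by Proposition~\ref{prop:shield} every rejected $j$ lies outside $F$ and has $|X_j|>a_j$. If also $W>0$ and $X_j\geq-a_j$ for all $j\in J$, there is therefore no error. When $J$ is empty, \eqref{eq:goal} follows from \eqref{eq:half}.

Otherwise, let $k\in J$ minimize $(Y_j+a_j)/b_j$, and set $y=Y_k/b_k$ and $\beta=a_k/b_k$. Then $W\leq y+\beta$ implies $X_j\geq-a_j$ for all $j\in J$. Define
\[
B=\left\{|X_j|\leq c_{j,F\cup\{k\}}\text{ for all } j\in F\right\},\qquad E_0=A_F\cap\{W>0\},\qquad E_1=B\cap\{W>0\}.
\]
On $E_0\cap\{W\leq y\}$ the event $A_F$ holds. On $E_1\cap\{y<W\leq y+\beta\}$ we have $-a_k\leq X_k<0$, so $A_{F\cup\{k\}}$ holds. Neither event contains an error.

The densities in Proposition~\ref{prop:crossing} are
\[
g_0(w)=\phi(w)\prod_{j\in F}r_j(c_{j,F},\,w),\qquad g_1(w)=\phi(w)\prod_{j\in F}r_j(c_{j,F\cup\{k\}},\,w),
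\]
where $r_j(\infty,w)=1$. Lemma~\ref{lem:tp2} gives (a) and (b), and (c) is trivial.

It remains to bound the two probabilities on the right side of \eqref{eq:crossing}. The first is at least $(1-\alpha)/2$ by \eqref{eq:half}. For the second, the function $x\mapsto\PP_0(B,\,|x-b_kW|\leq a_k)$ is even and log-concave, so it is largest at $x=0$. Its average over $x\sim\cN(0,s_k^2)$ is $\PP_0(A_{F\cup\{k\}})$. Together with \eqref{eq:peaked}, this gives
\[
\PP_*(B,\;|W|\leq\beta)\;\geq\;\PP_0(B,\;|b_kW|\leq a_k)\;\geq\;\PP_0(A_{F\cup\{k\}})\;\geq\;1-\alpha.
\]
By symmetry $\PP_*(E_1,\,W\leq\beta)\geq(1-\alpha)/2$, and Proposition~\ref{prop:crossing} yields \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dominant}}

We use the following consequence of \eqref{eq:dominant}, which is proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:regression}
If $Z\sim\cN_d(0,\Sigma)$ and \eqref{eq:dominant} holds, then $|\EE[Z_j\mid Z_N]|\leq\max_{i\in N}|Z_i|$ for every set $N$ and every $j\notin N$.
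\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dominant}]
Sign changes preserve \eqref{eq:dominant}, so we may assume that all means are nonnegative. Let $Z\sim\cN_d(0,\Sigma)$ be independent of $U$. For disjoint sets $N,J\subseteq\{1,\ldots,d\}$ and $\theta\in\RR^J$, put $X_N=Z_N$ and $X_J=Z_J+\theta$. Define
\[
C_{N,J}\;=\;\bigcup_{N\subseteq S\subseteq N\cup J}\left\{|X_i|\leq c_SU\text{ for all } i\in S,\;\;X_j\geq-c_SU\text{ for all } j\in J\setminus S\right\},
\]
and let $p_{N,J}(\theta)=\PP(C_{N,J})$. When $N$ is the set of nulls and $J$ is its complement, Proposition~\ref{prop:shield} shows that no error occurs on $C_{N,J}$. It therefore suffices to prove, for all disjoint $N$ and $J$, that
\begin{equation}\label{eq:induction}
p_{N,J}(\theta)\;\geq\;1-\alpha\qquad\text{for all }\theta\in[0,\infty)^J.
\end{equation}
We use induction on $|J|$. For $J=\emptyset$, the claim is \eqref{eq:local}. Now let $J$ be nonempty, write $p=p_{N,J}$, and fix $R>0$.

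We first bound $p$ on the boundary of the cube $[0,R]^J$. If $\theta_j=0$, then $C_{N,J}\supseteq C_{N\cup\{j\},\,J\setminus\{j\}}$. If $\theta_j=R$, we use $C_{N,J}\supseteq C_{N,\,J\setminus\{j\}}\cap\{X_j\geq0\}$. In either case the induction hypothesis gives
\begin{equation}\label{eq:boundary}
p(\theta)\;\geq\;1-\alpha-\Phi(-R).
\end{equation}

To handle the interior, write $Z_J=\xi+e$, where $\xi=\EE[Z_J\mid Z_N]$. The residual $e\sim\cN(0,\Gamma)$ is independent of $(Z_N,U)$, and $\Gamma$ is positive definite. Given $(Z_N,U)$, the event $C_{N,J}$ takes the form $\{\theta+e\in D\}$. Here $D$ is the union, over those $S$ with $\max_{i\in N}|Z_i|\leq c_SU$, of the convex sets
\[
\left\{x\in\RR^J:\;|x_j+\xi_j|\leq c_SU\text{ for } j\in S\cap J,\;\;x_j+\xi_j\geq-c_SU\text{ for } j\in J\setminus S\right\}.
\]
By Lemma~\ref{lem:regression}, each of these sets contains the origin. Hence, with $\psi(x)=\PP(x\in D)$, the function $\psi(tx)$ is nonincreasing in $t>0$ for every $x$.

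Since $\psi$ is bounded, $p(\theta)=\EE\,\psi(\theta+e)$ is smooth. The vector $t(\theta+e)$ has distribution $\cN(t\theta,t^2\Gamma)$, and differentiating its density in $t$ gives
\begin{equation}\label{eq:pde}
\theta\cdot\nabla p(\theta)+\tr\left(\Gamma\,\nabla^2p(\theta)\right)\;=\;\frac{d}{dt}\,\EE\,\psi\big(t(\theta+e)\big)\Big|_{t=1}\;\leq\;0.
\end{equation}
For $\varepsilon>0$, suppose that $p(\theta)-\varepsilon\sum_j\theta_j$ attains its minimum over the cube at an interior point. There $\nabla p=\varepsilon\mathbf{1}$ and $\nabla^2p$ is positive semidefinite. The left side of \eqref{eq:pde} is then at least $\varepsilon\sum_j\theta_j>0$, a contradiction. So the minimum is attained on the boundary, and \eqref{eq:boundary} gives
\[
p(\theta)\;\geq\;1-\alpha-\Phi(-R)-\varepsilon R|J|\qquad\text{for all }\theta\in[0,R]^J.
\]
Letting $\varepsilon\to0$ and then $R\to\infty$ proves \eqref{eq:induction}.
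\end{proof}

\subsection{Proof of technical lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:tp2}]
Positivity is clear. Log-concavity follows from Pr\'ekopa's theorem, because $f_j(x)1\{|x-b_jw|\leq t\}$ is log-concave in $(x,t,w)$.

For the ratio, we rescale so that $s_j=1$ and drop the normalizing constant. For $m\geq0$, let
\[
f(x)=\phi(|x|+m),\qquad r(t,v)=\int_{v-t}^{v+t}f(x)\,dx,\qquad L_m(t,v)=\frac{f(v+t)+f(v-t)}{r(t,v)}.
\]
Since $L_m=\partial_t\log r$, it suffices to show that $L_m(t,v)$ is nondecreasing in $v\geq0$ for each $t>0$. Integrating in $t$ then gives the claim for finite $t'$, and the case $t'=\infty$ follows by taking a limit.

If $m=0$, then
\[
\frac{1}{L_0(t,v)}\;=\;\int_0^t\frac{\phi(x)\cosh(xv)}{\phi(t)\cosh(tv)}\,dx.
\]
The integrand is nonincreasing in $v\geq0$, because $x\tanh(xv)\leq t\tanh(tv)$ for $0\leq x\leq t$. This settles the Gaussian case.

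For general $m$, the function $L_m$ is continuous, so we can treat $v\geq t$ and $v<t$ separately. For $v\geq t$ we have $L_m(t,v)=L_0(t,v+m)$, which is nondecreasing in $v$. For $0\leq v<t$, set $A=t+v+m$ and $B=t-v+m$, so that $A\geq B>0$. Differentiating gives $r^2\,\partial_vL_m=Q(r)$, where
\[
Q(z)\;=\;\big(B\phi(B)-A\phi(A)\big)\,z+\phi(B)^2-\phi(A)^2,\qquad r=\Phi(A)+\Phi(B)-2\Phi(m).
\]
We have $0\leq r\leq r_0$, where $r_0=\Phi(A)+\Phi(B)-1$. Now $Q(0)\geq0$ because $A\geq B>0$. Also, $Q(r_0)$ equals $r_0^2\,\partial_vL_0$ evaluated at the point $\big(\frac{A+B}{2},\frac{A-B}{2}\big)$, so $Q(r_0)\geq0$ by the Gaussian case. Since $Q$ is affine, $Q(r)\geq0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sidak}]
Let $G(w)=\PP_0(\max_{j\in S}|X_j|\leq t\mid W=w)$, which is even and nonincreasing in $|w|$. Let $q(w)=\PP_0(|X_k|\leq t\mid W=w)\in[0,1]$. For every $w$,
\[
\big(G(w)-G(t)\big)\,\big(1\{|w|\leq t\}-q(w)\big)\;\geq\;0.
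\]
Both $X_k$ and $W$ are standard Gaussian under $\PP_0$, so $\EE\,q(W)=\PP(|W|\leq t)$. Taking expectations therefore gives $\EE[G(W)1\{|W|\leq t\}]\geq\EE[G(W)q(W)]$. This is the claim, because the coordinates of $X$ are independent given $W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regression}]
We first recall the classical fact that Schur complements inherit diagonal dominance. Deleting coordinate $k$ leaves the precision matrix $\Omega'_{ji}=\Omega_{ji}-\Omega_{jk}\Omega_{ki}/\Omega_{kk}$. Applying \eqref{eq:dominant} to rows $j$ and $k$,
\[
\sum_{i\neq j,k}|\Omega'_{ji}|\;\leq\;\Omega_{jj}-|\Omega_{jk}|+\frac{|\Omega_{jk}|}{\Omega_{kk}}\left(\Omega_{kk}-|\Omega_{jk}|\right)\;=\;\Omega'_{jj}.
\]
Repeating this step shows that the precision matrix $\Lambda$ of $Z_{N\cup\{j\}}$ is diagonally dominant. The result follows from $\EE[Z_j\mid Z_N]=-\sum_{i\in N}\Lambda_{ji}Z_i/\Lambda_{jj}$.
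\end{proof}

\end{document}
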